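\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\p}{\mathbf p}

\title{Masson's ${}_{10}\phi_9$ Continued Fraction by Partial Fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A five term partial fraction identity, applied twice, gives the numerators
and denominators of Masson's very well poised ${}_{10}\phi_9$ continued
fraction. Its value follows by a termwise limit. The proof needs no
summation or transformation formula, no computer algebra and no theory of
minimal solutions. A ratio which is inverted in the original statement is
corrected.
\end{abstract}

\section{Introduction.}

We give an elementary proof of Masson's continued fraction evaluation
[6, Theorem 1]. The argument outlined in [6] and carried out by Gupta and
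Masson [3] rests on Bailey's nonterminating ${}_{10}\phi_9$ transformation,
a reflection symmetry checked by computer, and Pincherle's theorem. Two
telescoping sums take their place here. The result is Theorem 1 of
section 5. Two misprints in [6] are discussed in remark 1.

Let $0<|q|<1$, let $a,b,c,d,e,f$ be nonzero complex numbers, and put
\[
s:=\frac{a^3q^3}{bcdef},\qquad z:=\frac{s}{aq},\qquad
\text{so that}\quad bcdef=\frac{a^2q^2}{z}.
\]
As usual [1], $(x)_n:=\prod_{i=0}^{n-1}(1-xq^i)$ and
$(x,y,\dots)_n:=(x)_n(y)_n\cdots$. An unmarked $\prod$ runs over
$p=b,c,d,e,f$, and a list entry containing $\p$ stands for the five
corresponding entries. We read $x/yz$ as $x/(yz)$. In terms of the very well
poised series
\[
W(a;x_1,\dots,x_r;t):=\sum_{k\ge0}\frac{1-aq^{2k}}{1-a}\,
\frac{(a,x_1,\dots,x_r)_k}{(q,aq/x_1,\dots,aq/x_r)_k}\,t^k,
\]
the answer involves two ${}_8\phi_7$'s and two balanced ${}_{10}\phi_9$'s:
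\begin{align*}
W_1&:=W(a;\p;z), & \phi_1&:=W(q/a;q,q^2/s,q/\p;q),\\
W_2&:=W(q/a;q/\p;q/z), & \phi_2&:=W(aq;q,aq^2/s,aq/\p;q).
\end{align*}

The elements of the fraction are $a_n:=A_n+B_n+C_n$ and $b_n:=A_{n-1}B_n$,
where, with $u=q^n$ throughout,
\begin{align*}
A_n&:=\frac{(1-azu)(1-zu)\prod(1-aqu/p)}{(1-azqu^2)(1-azu^2)(1-aqu)},\\
B_n&:=\frac{q(1-u)(1-au)\prod(1-pzu/q)}{(1-azu^2)(1-azu^2/q)(1-zu/q)},\qquad
C_n:=\frac{zu^2(1-z/q)\prod(1-p)}{(1-aqu)(1-zu/q)}.
\end{align*}
Here $B_0=0$, and the factor $1-az$ is cancelled in $A_0$.

Call the parameters \emph{admissible} if none of $a,z,a/b,\dots,a/f$ is an
integer power of $q$ and $s\ne1,q^{-1},q^{-2},\dots$. These conditions only
exclude zeros of denominators in the statement of Theorem 1. The admissible
set is open and connected, being the complement of a locally finite union of
hypersurfaces in $(\mathbb C\setminus\{0\})^6$. On it $A_n,B_n,C_n$ are
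holomorphic and $A_n\neq0$. Call the parameters \emph{generic} if no
nonconstant Laurent monomial in $a,\dots,f$ is an integer power of $q$.
Generic parameters are admissible and dense.

\section{Partial fraction relation.}

Let $y_1,\dots,y_5$ be distinct, with $y_1\cdots y_5=bcdef$. Then
\[
\frac{\prod(1-pt)}{\prod_{i}(1-y_it)}=1+\sum_{i=1}^5\frac{S(y_i)}{1-y_it},
\qquad
S(y_i):=\frac{\prod(1-p/y_i)}{\prod_{j\ne i}(1-y_j/y_i)}
=-\frac{\prod(1-y_i/p)}{\prod_{j\ne i}(1-y_i/y_j)}.
\]
The condition on $y_1\cdots y_5$ gives both the constant term $1$ and the
second form of $S$. At $t=0$ this expansion reads
\[
S(y_1)+S(y_2)+S(y_3)+S(y_4)+S(y_5)=0. \tag{1}
\]
Our only other identity is checked by comparing powers of $t$:
\[
\begin{aligned}
&(1-\alpha t)(1-\beta t)(1-\gamma t)(1-\alpha\beta\gamma t)
-(1-t)(1-\alpha\beta t)(1-\alpha\gamma t)(1-\beta\gamma t)\\
&\qquad=t(1-\alpha\beta\gamma t^2)(1-\alpha)(1-\beta)(1-\gamma).
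\end{aligned}\tag{2}
\]

\section{Difference equation solutions.}

For a sequence $Y_0,Y_1,\dots$ write
\[
LY_n:=A_n(Y_{n+1}-Y_n)+B_n(Y_{n-1}-Y_n)-C_nY_n,\qquad n\ge0,
\]
the middle term being absent when $n=0$. For admissible parameters define
$U_n$ and $N_n$ by
\[
LU_n=0,\quad U_0=1;\qquad LN_n=\delta_{n,0},\quad N_0=0.
\]
Then $Q_n:=A_0\cdots A_{n-1}U_n$ and $P_n:=A_0\cdots A_{n-1}N_n$ satisfy
$X_{n+1}=a_nX_n-b_nX_{n-1}$ for $n\ge1$, with $(Q_0,Q_1)=(1,a_0)$ and
$(P_0,P_1)=(0,1)$. So the $n$th approximant of the fraction is
\[
P_n/Q_n=N_n/U_n. \tag{3}
\]
In the rest of this section we compute $U_n$ and $N_n$ for generic
parameters.

\paragraph{The denominators.} Put
\[
T_{n,k}:=\frac{1-aq^{2k}}{1-a}\,
\frac{(a,\p,azu,1/u)_k}{(q,aq/\p,q/zu,aqu)_k}\,q^k,\qquad
G_k:=\frac{qu(1-z/q)}{1-a}\,
\frac{(a,\p)_k\,(azu,1/u)_{k-1}}{(q,aq/\p)_{k-1}\,(q/zu,aqu)_k},
\]
with $G_0:=0$. We claim that, as rational functions of $u$,
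\[
LT_{n,k}=G_{k+1}-G_k. \tag{4}
\]
For $k=0$ both sides are $-C_n$. For $k\ge1$ let $v:=q^k$ and
$E:=qu(1-z/q)(1-1/v)(1-av)$. We have
\[
\frac{T_{n-1,k}}{T_{n,k}}=
\frac{(1-zu/q)(1-u/v)(1-auv)(1-azu/q)}{(1-u)(1-zu/qv)(1-azuv/q)(1-au)}.
\]
Hence (2), with $(\alpha,\beta,\gamma)=(z/q,1/v,av)$ and $t=u$ or $qu$, gives
\begin{align*}
\frac{T_{n-1,k}}{T_{n,k}}-1&=
\frac{E\,(1-azu^2/q)}{q(1-u)(1-au)(1-zu/qv)(1-azuv/q)},\\
\frac{T_{n+1,k}}{T_{n,k}}-1&=
\frac{-E\,(1-azqu^2)}{(1-zu)(1-azu)(1-qu/v)(1-aquv)}.
\end{align*}
The points $aqu,\ q/zu,\ 1,\ 1/v,\ av$ have product $a^2q^2/z$. For them the
terms of (1) are
\begin{alignat*}{2}
S(aqu)&=\frac{-\prod(1-aqu/p)}{(1-aqu)(1-azu^2)(1-qu/v)(1-aquv)}
&&=\frac{A_n}{E}\Bigl(\frac{T_{n+1,k}}{T_{n,k}}-1\Bigr),\\
S(q/zu)&=\frac{\prod(1-pzu/q)}{(1-zu/q)(1-azu^2)(1-zu/qv)(1-azuv/q)}
&&=\frac{B_n}{E}\Bigl(\frac{T_{n-1,k}}{T_{n,k}}-1\Bigr),\\
S(1)&=\frac{\prod(1-p)}{(1-aqu)(1-q/zu)(1-1/v)(1-av)}
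&&=-\frac{C_n}{E},\\
S(1/v)&=\frac{\prod(1-pv)}{(1-v)(1-aquv)(1-qv/zu)(1-av^2)}
&&=-\frac{G_{k+1}}{E\,T_{n,k}},\\
S(av)&=\frac{-\prod(1-av/p)}{(1-av)(1-v/qu)(1-azuv/q)(1-av^2)}
&&=\frac{G_k}{E\,T_{n,k}}.
\end{alignat*}
Their sum is zero, which is (4). Now set $u=q^n$, so that $T_{n,k}=0$ for
$k>n$ and $G_k=0$ for $k>n+1$. Summing (4) over $k$ shows that $L$
annihilates $\sum_kT_{n,k}$. This sum is $1$ at $n=0$, and so
\[
U_n=\sum_{k=0}^nT_{n,k}. \tag{5}
\]

\paragraph{The numerators.} Let $x$ be a free variable and put
\begin{align*}
r_n(x)&:=\frac{(aq,qx,a/x,\p z)_n}{(z,zqx,az/x,aq/\p)_n}, &
w(x)&:=x(1-qx^2/a)\frac{(zqx,\p qx/a)_\infty}{(qx/az,qx/\p)_\infty},\\
h_n(x)&:=\frac{(azq,zq,qx,aq/x)_n}{(q,aq,zqx,azq/x)_n}, &
\Psi(x)&:=\frac{(zqx,\p x/a)_\infty}{(x/az,qx/\p)_\infty}.
\end{align*}
Our second sequence is the $q$-integral $V_n:=\langle r_n\rangle$, where
\[
\langle g\rangle:=\sum_{j\ge0}\bigl[w(q^j)g(q^j)-w(aq^j)g(aq^j)\bigr].
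\]
Since $w(x)=O(x)$ at $0$, this converges for each rational $g$ with no pole
at $0$, $q^j$ or $aq^j$. We also need
\[
\lambda_n:=\frac{B_1\cdots B_n}{A_0\cdots A_n}
=u(1-azqu^2)\frac{(q,aq,\p z)_n\,(aq)_{n+1}}{(z,azq)_n\,(z,aq/\p)_{n+1}},
\]
which satisfies $A_n\lambda_n-B_n\lambda_{n-1}=\delta_{n,0}$.

The points $aqu,\ 1/zu,\ 1,\ a/x,\ qx$ again have product $a^2q^2/z$. With
\[
F:=-\lambda_n\frac{(1-z)(azq,zq)_n\,(qx,a/x)_{n+1}}{u\,(q,aq,zqx,az/x)_n},
\qquad
\sigma_n:=\frac{(azq,z,q^2x,aq/x)_n}{(q,aq^2,zqx,az/x)_n},\qquad
D_n:=C_0\lambda_n\sigma_n,
\]
the terms of (1) are now
\begin{alignat*}{2}
S(aqu)&=\frac{-\prod(1-aqu/p)}{(1-aqu)(1-azqu^2)(1-qux)(1-au/x)}
&&=\frac{r_n}{F},\\
S(1/zu)&=\frac{\prod(1-pzu)}{(1-zu)(1-azqu^2)(1-zqux)(1-azu/x)}
&&=-\frac{r_{n+1}}{F},\\
S(1)&=\frac{\prod(1-p)}{(1-aqu)(1-1/zu)(1-qx)(1-a/x)}
&&=\frac{D_n}{F},\\
S(a/x)&=\frac{\prod(1-px/a)}{(1-x/a)(1-qux)(1-x/azu)(1-qx^2/a)}
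&&=\frac{a(1-z)\lambda_n\Psi(x)h_n(x)}{F\,w(x)},\\
S(qx)&=\frac{-\prod(1-qx/p)}{(1-qx)(1-x/au)(1-zqux)(1-qx^2/a)}
&&=-\frac{a(1-z)\lambda_n\Psi(qx)h_n(qx)}{F\,w(x)}.
\end{alignat*}
Each right hand equality is a cancellation of factors, using
$1-y=-y(1-1/y)$. For instance, the fourth uses
$u(1-x/azu)(az/x)_n=(1-x/az)(azq/x)_n$. Thus (1) becomes
\[
w(x)\,(r_{n+1}-r_n-D_n)
=a(1-z)\lambda_n\bigl[\Psi(x)h_n(x)-\Psi(qx)h_n(qx)\bigr].
\]
No function in this equation has a pole at $0$, $q^j$ or $aq^j$. Sum it over
$x=q^j$ and subtract its sum over $x=aq^j$. The two boundary terms at $x=0$
cancel, and $h_n(1)=h_n(a)=1$. Therefore
\[
V_{n+1}-V_n=\langle D_n\rangle+\kappa\lambda_n,\qquad
\kappa:=a(1-z)\bigl[\Psi(1)-\Psi(a)\bigr]. \tag{6}
\]

Next we check that
\[
A_nD_n-B_nD_{n-1}=C_nr_n. \tag{7}
\]
For $n=0$ both sides are $C_0$. For $n\ge1$ the left side is
$A_nD_n(1-\sigma_{n-1}/\sigma_n)$. The table above, and (2) with
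$(\alpha,\beta,\gamma,t)=(z/q,qx,a/x,u)$, give respectively
\begin{align*}
\frac{A_nD_n}{r_n}=\frac{A_nS(1)}{S(aqu)}
&=\frac{zu(1-azu)(1-qux)(1-au/x)\prod(1-p)}{(1-azu^2)(1-aqu)(1-qx)(1-a/x)},\\
1-\frac{\sigma_{n-1}}{\sigma_n}
&=\frac{u(1-azu^2)(1-z/q)(1-qx)(1-a/x)}{(1-azu)(1-zu/q)(1-qux)(1-au/x)}.
\end{align*}
The product of these is $C_n$, as required.

By (6) and (7), $LV_n=\kappa\delta_{n,0}$. Comparing values at $n=0$ we
conclude that
\[
\kappa N_n=V_n-V_0U_n. \tag{8}
\]

\section{Asymptotics.}

First let the parameters be generic with $|q|<|z|<1$, so that $W_1$ and
$W_2$ converge absolutely. For $k\le n$, $T_{n,k}$ is the $k$th term of $W_1$
multiplied by
\[
\frac{(q^{n-k+1},azq^n)_k}{(zq^{n-k},aq^{n+1})_k}.
\]
This factor tends to $1$ as $n\to\infty$. It is bounded in $n$ and $k$,
because its four constituents are pieces of fixed, absolutely convergent,
nonzero infinite products. Dominated convergence in (5) gives
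\[
U_n\to W_1. \tag{9}
\]

In $V_n$ we have $x=aq^j/y$ with $y=a$ or $y=1$. The factors of $r_n(x)$ are
bounded in $n$ and $j$ for the same reason, with the exception of
\[
\frac{(a/x)_n}{(az/x)_n}=\prod_{i=-j}^{n-1-j}\frac{1-yq^i}{1-zyq^i}.
\]
Here a factor with $i\ge0$ is $1+O(|q|^i)$, and each of the at most $j$
factors with $i<0$ is $z^{-1}(1+O(|q|^{-i}))$. So
$w(x)r_n(x)=O(|q/z|^j)$ uniformly in $n$, and we may again take the limit
termwise. Now $r_n(aq^j)=0$ for $n>j$, while
\[
r_\infty(q^j)=R\,\frac{(zq,q/a)_j}{(q,q/az)_j}\,z^{-j},\qquad
R:=\frac{(q,a,aq,\p z)_\infty}{(az,zq,z,aq/\p)_\infty}.
\]
The weights are
\[
\frac{w(q^j)}{w(1)}=\frac{1-q^{2j+1}/a}{1-q/a}\,
\frac{(q/az,q/\p)_j}{(zq,\p q/a)_j}\,q^j,\qquad
\frac{w(aq^j)}{w(a)}=\frac{1-aq^{2j+1}}{1-aq}\,
\frac{(q/z,aq/\p)_j}{(azq,\p q)_j}\,q^j,
\]
which are the $j$th terms of $\phi_1$ and $\phi_2$. Hence
\[
V_0=w(1)\phi_1-w(a)\phi_2,\qquad V_n\to w(1)RW_2. \tag{10}
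\]

To remove the restrictions on the parameters we need one more fact:
\emph{$U_n$ and $N_n$ converge to holomorphic functions $U_\infty$ and
$N_\infty$ on the whole admissible set.} Let $Y_n$ be either sequence and fix
$|q|<\rho<1$. On a compact set of admissible parameters, $B_n/A_n\to q$ and
$C_n/A_n=O(|q|^{2n})$ uniformly. So for some $M$ and all large $n$,
\[
|Y_{n+1}-Y_n|\le\rho\,|Y_n-Y_{n-1}|+M\rho^{2n}|Y_n|.
\]
Then $\mu_n:=|Y_n|+\rho^{-n}|Y_n-Y_{n-1}|$ satisfies
$\mu_{n+1}\le(1+\rho^{n+1})(1+M\rho^{n-1})\mu_n$ and is uniformly bounded.
Thus $Y_n-Y_{n-1}=O(\rho^n)$ uniformly, which proves the assertion.

\section{The continued fraction.}

It remains to express $w(a)$ and $\kappa$ through Masson's constants
\[
K:=\frac{(1-s/q)(1-a/q)}{q(1-s/aq)\prod(1-a/p)},\qquad
\Pi_n:=\frac{(q^2/a,\,q/\p,\,q^{3-n}/s,\,aq^{n-1},\,sq^{2n-2},\,\p q^n)_\infty}
{(aq^{2n},\,q^{1-n}/a,\,\p q/a,\,aq^2/s,\,sq^{n-1}/a,\,aq^n/\p)_\infty}.
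\]
Since $s=azq$, the definitions give
\begin{align*}
\Pi_1&=-\frac{a(1-aq)}{1-q/a}\,
\frac{(azq,\p q,q/az,q/\p)_\infty}{(q/z,aq/\p,zq,\p q/a)_\infty}
=-\frac{w(a)}{w(1)},\\
\frac{\Pi_0}{\Pi_1}&=
\frac{(1-a/q)(1-s/q^2)(1-s/q)(1-1/a)\prod(1-p)}
{(1-q^2/s)(1-a)(1-aq)(1-z)\prod(1-a/p)}=KC_0 .
\end{align*}
Also $w(x)/\Psi(x)=x(1-qx^2/a)(1-x/az)/\prod(1-px/a)$. At $x=1$ and $x=a$
this says
\[
a(1-z)\Psi(1)=-w(1)/K,\qquad a(1-z)\Psi(a)=-C_0w(a)=w(1)\Pi_0/K.
\]
Hence $\kappa=-w(1)(1+\Pi_0)/K$, and (8) takes the form
\[
(1+\Pi_0)N_n=K\bigl[(\phi_1+\Pi_1\phi_2)U_n-V_n/w(1)\bigr]. \tag{11}
\]
By (9) and (10), for generic parameters with $|q|<|z|<1$,
\[
U_\infty=W_1,\qquad
(1+\Pi_0)N_\infty=K(\phi_1+\Pi_1\phi_2)W_1-KRW_2. \tag{12}
\]

The functions $K,\Pi_0,\phi_1$ are holomorphic on the admissible set. So are
$\Pi_1\phi_2$ and $KR$, once we cancel $(\p q)_j$ termwise in the first and
$1-s/q$ in the second, as we always shall. By continuity, (12) holds for all
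admissible parameters with $|q|<|z|<1$. It then shows that $W_1$ and $KRW_2$
continue holomorphically to the connected admissible set, and that it holds
there for these continuations. In view of (3) we have proved

\begin{theorem}[Masson]
For admissible parameters with $W_1\ne0$ and $\Pi_0\ne-1$ the continued
fraction converges, and
\begin{align*}
\cfrac{1}{a_0-\cfrac{b_1}{a_1-\cfrac{b_2}{\ddots}}}
={}&\frac{(1-s/q)(1-a/q)}{q(1-s/aq)(1-a/b)\cdots(1-a/f)}\cdot\frac1{1+\Pi_0}\\
&\times\left[\phi_1+\Pi_1\phi_2
-\frac{(q,a,aq,bs/aq,\dots,fs/aq)_\infty}
{(s/q,s/a,s/aq,aq/b,\dots,aq/f)_\infty}\,\frac{W_2}{W_1}\right].
\end{align*}
Outside $|q|<|s/aq|<1$, the series $W_1$ and $W_2$ are understood by analytic
continuation.
\end{theorem}

The terminating case also comes from (11). Fix $m\ge0$ and generic
$a,c,d,e,f$, and let $b\to aq^{m+1}$ through generic values. In the limit
$A_m=0$, so the fraction stops at $P_{m+1}/Q_{m+1}$. Multiply (11), with
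$n=m+1$, by $A_0\cdots A_m$. The quantity $A_0\cdots A_mV_{m+1}$ stays
bounded: the product cancels the pole of $r_{m+1}$, and the only singular
weights are the $w(aq^j)$ with $j\le m$, for which $r_{m+1}(aq^j)=0$.
The quantities $K$, $\phi_1$ and $1/w(1)$ also stay bounded, while
$\Pi_0=KC_0\Pi_1\to\infty$. Division by $\Pi_0$ leaves
$P_{m+1}=\phi_2Q_{m+1}/C_0$, an identity between rational functions of
$a,c,d,e,f$. By symmetry in $b,\dots,f$ we obtain

\begin{corollary}[Masson]
Suppose that $aq/p=q^{-m}$ for some $p\in\{b,c,d,e,f\}$ and some integer
$m\ge0$. Whenever both sides are defined,
\[
\cfrac{1}{a_0-\cfrac{b_1}{a_1-\cfrac{b_2}{\ddots}}}
=\frac{aq(1-aq)}{s(1-b)\cdots(1-f)}\,\phi_2 .
\]
\end{corollary}

\section{Remarks.}

1. In the arXiv text of [6] the last ratio in Theorem 1 appears as $W_1/W_2$.
This is a misprint. The minimal solution constructed there leads to
$W_2/W_1$, as does the special case in [2, Corollary 9]. The two readings
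really differ: for $b=1$, $c=q^2$ and generic $a,d,e,f$ we have $W_1=1$,
$\Pi_0=0$ and $KR\ne0$, while $W_2$ is a two term sum different from $\pm1$.
The factor $1-s^{2n-1}$ in the $A_n$ of [6] has likewise been read as
$1-sq^{2n-1}$, in agreement with [3, (3.2)].

2. Up to normalization, $U_n$ and $V_n$ are Masson's solutions $X_n^{(1)}$ and
$X_n^{(2)}$. The limit (9) and the termwise difference of $T_{n,k}$ are in [2],
and $q$-integral forms of complementary pairs are standard
[1, section 2.12]. What differs here is the proof that these sequences solve
the recurrence. In [2] and [3] the first solution requires Bailey's
transformation. The second also requires the reflection symmetry, a
polynomial identity of degree 14 verified with Maple. Above, both come from
(1), and the denominator $1+\Pi_0$ is the boundary term $\Psi(1)-\Psi(a)$ up
to a factor. Analytic continuation is used in [2] as well, by way of the
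parabola theorem and an expansion in ${}_4\phi_3$'s. The estimate at the end of
section 4 replaces both.

3. The tools are classical. Identities (1) and (2) are trigonometric cases of
identities for the Weierstrass sigma function [7, Chapter 20]. Equation (4)
is an instance of Zeilberger's creative telescoping [8]. Deriving recurrences
for $q$-integrals from exact differences is the method of Aomoto and Ito; see
[4] for very well poised weights. Maesaka [5] uses summation by parts to
obtain contiguous relations for partial sums of series of the type
$\phi_1,\phi_2$.

4. Formulas (3), (5) and (11) give every approximant exactly, for generic
parameters. We have not treated the associated fraction of [3], which has one
more parameter and is not part of Theorem 1 of [6].

\end{document}
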